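# Complete multipartite entanglement transfer from Gaussian flying modes to localized qubits

Claude

*Autonomous unpublished manuscript*

We ask how much entanglement $N$ distant two-level atoms can draw from a Gaussian field when each atom undergoes a single resonant Jaynes-Cummings interaction with its own cavity mode. We prove that the transfer can be made as complete as desired. One squeezed vacuum is divided evenly among the cavities. At suitable interaction times, the fidelity of the atoms with the $N$-qubit GHZ state then tends to one as the squeezing grows. No measurement, communication or control pulse is used. For three atoms the supremum of the tripartite negativity over Gaussian fields is therefore 1, whereas the three-mode Gaussian state previously considered for this process never gives more than $2\sqrt2/3$. We also prove that, for every Gaussian field, a negativity $1-\varepsilon$ requires an interaction time growing faster than any power of $1/\varepsilon$. Mirror losses and excited atoms are briefly considered.

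## I. INTRODUCTION

Gaussian states are the entangled states of light that are easiest to produce on demand, while quantum memories and processors are usually made of localized qubits. The simplest interface between the two sends each mode into a cavity, where it interacts with one atom through the resonant Jaynes-Cummings (JC) coupling. For two atoms this scheme was introduced by Son *et al.* [1]. They found a partial transfer which, at fixed interaction time, deteriorates at large squeezing, because the Fock components drive Rabi oscillations at different frequencies.

Better results have been obtained by changing the scheme. One may use non-Gaussian fields [2], several atoms per cavity [3], the steady state of qubits in a broadband squeezed reservoir [4–6], an intensity-dependent coupling [7, 8], or more general local protocols [9].

The tripartite process was analyzed by Casagrande, Lulli and Paris [10] and extended to open cavities in [11]. In Ref. [10] complete transfer is found for fields with at most one photon per mode, which are not Gaussian. For a three-mode Gaussian state the numerically computed transfer is only partial, and it is best when the field is weak. A separate line of work concerns the pseudospin operators built from photon-number parity [12]. Xu, Tufarelli and Adesso [13] showed that a squeezed vacuum split into three modes approaches the maximal Svetlichny violation for these operators. The pseudospin can be copied onto an atom by an intensity-dependent coupling [7]. As we shall see, the ordinary JC coupling cannot copy it faithfully at any time.

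In this paper we show that Gaussian light nevertheless allows asymptotically complete transfer, for any number of atoms and with no change to the model of Ref. [10]. The input is the split squeezed vacuum of Refs. [13, 14]. At long times the JC evolution approaches the pseudospin map with signs that depend on the photon number and obey arithmetic constraints. Our main step is to choose these signs so that they cancel between different cavities. Diophantine approximation has been applied to JC dynamics before [15], but to our knowledge not to this end. The interaction times involved are very long, and we prove that this is unavoidable for any Gaussian input.

The model is recalled in Sec. II. In Sec. III we bound the transfer for the Gaussian state of Ref. [10]. Complete transfer is derived in Sec. IV and extended to excited atoms in Sec. V. The lower bound on the time is derived in Sec. VI, and Sec. VII contains our conclusions. The longer estimates are collected in three appendices.

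## II. THE ENTANGLEMENT TRANSFER MODEL

Each of $N\ge2$ flying modes enters an empty cavity through a mirror, described as a beam splitter of transmittance $T$. Unless otherwise stated, $T=1$. An atom in the ground state $|g\rangle$ then interacts with each cavity mode for a common time $\tau$, with Hamiltonian $g(\hat a|e\rangle\langle g|+\mathrm{h.c.})$. As in Ref. [10], dissipation during the interaction is neglected.

We put $\vartheta=g\tau$, $|0\rangle=|g\rangle$ and $|1\rangle=-i|e\rangle$. The evolution in one cavity is the isometry

$$\hat V_\vartheta|n\rangle=c_n|n\rangle|0\rangle+s_n|n-1\rangle|1\rangle,\qquad c_n=\cos(\vartheta\sqrt n),\quad s_n=\sin(\vartheta\sqrt n).\tag{1}$$

The atomic state $\hat\rho_a$ is obtained by applying $\hat V_\vartheta^{\otimes N}$ to the field and tracing out the cavities.

### A. Entanglement measures

The negativity between atom $I$ and the others is $\mathcal N_I=\|\hat\rho_a^{tI}\|_1-1\le1$, where $tI$ denotes partial transposition. It is convex [16]. For a pure state it equals $\sqrt{1-|\vec b|^2}$, where $\vec b$ is the Bloch vector of atom $I$. The tripartite negativity [17] is $\mathcal N_{ABC}=(\mathcal N_A\mathcal N_B\mathcal N_C)^{1/3}$.

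We also use the fidelity $F=\langle GHZ|\hat\rho_a|GHZ\rangle$ with

$$|GHZ\rangle=\frac{|+\rangle^{\otimes N}+|-\rangle^{\otimes N}}{\sqrt2},\qquad|\pm\rangle=\frac{|0\rangle\pm|1\rangle}{\sqrt2}.\tag{2}$$

The partial transpose of the GHZ projector has operator norm $1/2$. Hence $\mathcal N_I\ge2F-1$, and for three atoms $\mathcal N_{ABC}\ge2F-1$.

Let $X,Y,Z$ be the Pauli operators in the basis $|0\rangle,|1\rangle$. The state (2) is the joint $+1$ eigenstate of the commuting operators $Z^{\otimes N}$ and $X_1X_j$, $j=2,\dots,N$. Therefore

$$1-F\le\tfrac12\big(1-\langle Z^{\otimes N}\rangle\big)+\tfrac12\sum_{j=2}^N\big(1-\langle X_1X_j\rangle\big).\tag{3}$$

## III. FIELDS WITH A FIXED PHOTON-NUMBER DIFFERENCE

The Gaussian state of Ref. [10] is a superposition of the Fock states $|p+q,p,q\rangle$. Its density operator commutes with $\hat n_A-\hat n_B-\hat n_C$, and mirror losses preserve this property.

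The JC interaction conserves the number of excitations at each site. If every atom starts in $|g\rangle$ or $|e\rangle$, then $\hat\rho_a$ commutes with $\hat e_A-\hat e_B-\hat e_C$, where $\hat e_I=|e\rangle_I\langle e|$. After exchanging the labels $g$ and $e$ of atom $A$, the state $\hat\rho_a$ is thus a mixture of pure states with a definite number of excitations.

Components with zero or three excitations are product states. In the other components each atom has a diagonal reduced state. Its excitation probability $P_I$ has mean $1/3$ or $2/3$ over the three atoms, and $\mathcal N_I=2\sqrt{P_I(1-P_I)}$. Concavity of this function and convexity of the negativity give

$$\mathcal N_{ABC}\le\frac{\mathcal N_A+\mathcal N_B+\mathcal N_C}{3}\le\frac{2\sqrt2}{3}\tag{4}$$

for all field parameters and all interaction times. Each component is of W type, biseparable or separable. Thus $\hat\rho_a$ lies in the W class, and its fidelity with any GHZ state is at most $3/4$ [18]. Complete transfer requires a different field.

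## IV. SPLIT SQUEEZED VACUUM

A squeezed vacuum with $\lambda=\tanh r$, divided evenly among $N$ modes, is the Gaussian state

$$|\Psi_\lambda\rangle=\frac1{\sqrt{\cosh r}}\exp\Big[\frac{\lambda}{2N}\Big(\sum_j\hat a_j^\dagger\Big)^2\Big]|\mathrm{vac}\rangle.\tag{5}$$

Its Fock amplitudes vanish unless $M=\sum_jn_j$ is even, in which case

$$\psi(\mathbf n)=\frac{(\lambda/N)^{M/2}\,(M-1)!!}{\sqrt{\cosh r\;n_1!\cdots n_N!}}>0.\tag{6}$$

We write $\mathbb P$ and $\mathbb E$ for probability and expectation under $\psi(\mathbf n)^2$. Given $M$, the $n_j$ are multinomial with equal weights. The generating function of $M$ is

$$G(z)=\mathbb E\,z^M=\sqrt{\frac{1-\lambda^2}{1-\lambda^2z^2}}.\tag{7}$$

### A. Perfect mirror transmittance

Our main result is the following. *For every $N\ge2$ there is a constant $C_N$ such that, for the field (5) with any $r\ge1$,*

$$\limsup_{\tau\to\infty}F(r,\tau)\ \ge\ 1-C_N\,r^{-1/5}.\tag{8}$$

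*Any value below the right-hand side is exceeded on a set of times of positive lower density. In particular, the supremum of $\mathcal N_{ABC}$ over Gaussian fields and interaction times equals 1.* We derive it in three steps.

#### 1. Long-time limits of the JC evolution

Every integer $n\ge1$ can be written uniquely as $n=m^2q$ with $q$ square-free, so that $\vartheta\sqrt n=m\,\vartheta\sqrt q$. The numbers $\sqrt q$ are linearly independent over the rationals [19]. By the Kronecker-Weyl theorem [20], any finite collection of the angles $\vartheta\sqrt q$ is then uniformly distributed on the torus as $\vartheta\to\infty$.

Choose arbitrary signs $\eta_q=\pm1$ for odd square-free $q$. There is a sequence of times tending to infinity along which, modulo $2\pi$,

$$\vartheta\sqrt q\to\eta_q\frac\pi2\quad(q\text{ odd}),\qquad\vartheta\sqrt q\to0\quad(q\text{ even}).\tag{9}$$

Let $\chi(m)=\sin(m\pi/2)$, the nontrivial multiplicative character modulo 4. The limiting coefficients, which we still call $c_n$ and $s_n$, are as follows.

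- For odd $n=m^2q$, both $m$ and $q$ are odd, so $c_n=0$ and $s_n=\chi(m)\eta_q$.
- For even $n$, either $q$ or $m$ is even, so $s_n=0$. Moreover $c_n=-1$ if $n\equiv4\pmod 8$, and $c_n=1$ otherwise.

Hence $\hat V_\vartheta$ converges strongly to the isometry

$$\hat W|2k\rangle=c_{2k}|2k\rangle|0\rangle,\qquad\hat W|2k+1\rangle=s_{2k+1}|2k\rangle|1\rangle,\tag{10}$$

and the atomic state converges to the one produced by $\hat W^{\otimes N}$. For a fixed field and a fixed accuracy, only finitely many angles need to be close to the values (9). This happens on a set of times of positive lower density. It is therefore enough to bound the fidelity obtained with $\hat W$.

From Eq. (10),

$$\hat W^\dagger Z\hat W=(-1)^{\hat n},\qquad\hat W^\dagger X\hat W=\sum_k\sigma_k\big(|2k\rangle\langle2k+1|+\mathrm{h.c.}\big),\tag{11}$$

with $\sigma_k=c_{2k}s_{2k+1}=\pm1$. For $\sigma_k\equiv1$ these would be the pseudospin operators of Refs. [7, 12].

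No choice of times gives constant signs. Indeed $s_9=3s_1-4s_1^3$ and $c_8=2c_2^2-1$, so every limit of the form (10) has $\sigma_4=-\sigma_0$. For a two-mode squeezed vacuum this would be harmless, since both cavities contain the same number of photons. In the state (5) the photon numbers differ, and the signs must be chosen with care.

Write $x=2k+1=m^2q$. Since $m^2\equiv1\pmod8$, we have $c_{x-1}=c_{q-1}$. Taking $\eta_q=c_{q-1}f(q)$, we obtain

$$\sigma_k=\chi(m)f(q),\tag{12}$$

where $f$ is an arbitrary $\pm1$-valued function on the odd square-free integers.

#### 2. Fidelity for a given choice of signs

Since $M$ is even, $\langle Z^{\otimes N}\rangle=1$. Let $k_j=\lfloor n_j/2\rfloor$, and let $\mathbf n'$ be obtained from $\mathbf n$ by exchanging $2k_j\leftrightarrow2k_j+1$ for $j=1,2$. Then

$$\langle X_1X_2\rangle=\sum_{\mathbf n}\sigma_{k_1}\sigma_{k_2}\psi(\mathbf n)\psi(\mathbf n')\ \ge\ \sum_{\mathbf n}\psi(\mathbf n)\psi(\mathbf n')-2\,\mathbb P(\sigma_{k_1}\ne\sigma_{k_2}).\tag{13}$$

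Here we used $2\psi(\mathbf n)\psi(\mathbf n')\le\psi(\mathbf n)^2+\psi(\mathbf n')^2$ and the fact that $\mathbf n$ and $\mathbf n'$ have the same $k_1,k_2$. In Appendix A we prove

$$\sum_{\mathbf n}\psi(\mathbf n)\psi(\mathbf n')\ge1-\frac{2\pi N}{\cosh r}.\tag{14}$$

By permutation symmetry, Eq. (3) now gives

$$1-F\le(N-1)\Big[\frac{\pi N}{\cosh r}+\mathbb P(\sigma_{k_1}\neq\sigma_{k_2})\Big].\tag{15}$$

The first term is an explicit version, for all $N$, of the three-mode pseudospin limit of Ref. [13]. The second term is the obstacle specific to the JC coupling.

#### 3. Choice of the signs

The signs need not be constant. They only have to agree in different cavities, where the photon numbers have a ratio close to one. It is therefore enough that $\sigma_k$ vary slowly with $\ln k$. This is compatible with Eq. (12) because the slowly varying function $m^{2it}$ can imitate $\chi(m)$ on any finite range. We borrow this idea from multiplicative number theory [21].

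We need three estimates. Put $x_j=2k_j+1=m_j^2q_j$, and let $K\ge3$ be odd. In Appendix B we show that there is a number $t$ with

$$1\le t\le e^{C_0K^5},\qquad|m^{2it}-\chi(m)|\le\frac1K\quad\text{for all odd }m\le K,\tag{16}$$

where $C_0$ is an absolute constant. In Appendix A we show that, for all $r$ and all $t\ge1$,

$$\mathbb P(m_j>K)\le\frac1K,\tag{17}$$

$$\mathbb E\,|x_1^{it}-x_2^{it}|\le4t\sqrt{\frac{2\pi N}{\cosh r}}.\tag{18}$$

For odd $x=m^2q$ define $\zeta(x)=\chi(m)q^{it}$, a point of the unit circle. Then $|\zeta(x)-x^{it}|=|\chi(m)-m^{2it}|$. By Eqs. (16) and (17), $\mathbb E|\zeta(x_j)-x_j^{it}|\le3/K$. Together with Eq. (18), this gives

$$\mathbb E\,|\zeta(x_1)-\zeta(x_2)|\le\frac6K+4t\sqrt{\frac{2\pi N}{\cosh r}}.\tag{19}$$

We turn these phases into signs by random hyperplane rounding [22]. For an angle $\beta$, choose $f(q)=\operatorname{sgn}\operatorname{Re}(e^{i\beta}q^{it})$, excluding the countably many $\beta$ for which a real part vanishes. Equation (12) becomes

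$$\sigma_k=\operatorname{sgn}\operatorname{Re}\big[e^{i\beta}\zeta(2k+1)\big].\tag{20}$$

For uniformly distributed $\beta$, two points of the circle receive different signs with probability equal to their angular distance divided by $\pi$. This is at most half their Euclidean distance. Hence, for some $\beta$, the probability in Eq. (15) is at most half the right-hand side of Eq. (19). We conclude that

$$\limsup_{\tau\to\infty}F\ \ge\ 1-(N-1)\Big[\frac{\pi N}{\cosh r}+\frac3K+2t\sqrt{\frac{2\pi N}{\cosh r}}\,\Big].\tag{21}$$

For large $r$, take $K$ to be the largest odd integer with $C_0K^5\le r/4$. Then $t/\sqrt{\cosh r}\le\sqrt2\,e^{-r/4}$, and Eq. (8) follows. Bounded values of $r$ are covered by enlarging $C_N$.

There is no conflict with the decay found in Ref. [1]. There the squeezing grows at fixed time, whereas here the time is adapted to the squeezing.

### B. The effect of mirror losses

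For $T<1$, the event that no photon is lost has Kraus operator $T^{\hat M/2}$. It maps $|\Psi_\lambda\rangle$ to $\sqrt{G(T)}\,|\Psi_{T\lambda}\rangle$. The other events contribute nonnegatively to the fidelity. Writing $F_T(\lambda,\tau)$ for the fidelity at transmittance $T$, we have

$$F_T(\lambda,\tau)\ge\frac{F_1(T\lambda,\tau)}{\sqrt{1+(1-T^2)\sinh^2r}}.\tag{22}$$

Complete transfer therefore survives if $r\to\infty$ while the mean number of lost photons, $(1-T)\sinh^2r$, tends to zero.

For the maps (10) the loss of parity also gives an upper bound. In that case $\langle Z^{\otimes N}\rangle=G(1-2T)$, so

$$F_T\le\frac12+\frac1{2\sqrt{1+4T(1-T)\sinh^2r}}.\tag{23}$$

## V. THE EFFECT OF ATOMIC PREPARATION

An excited atom evolves as $|n\rangle|e\rangle\to c_{n+1}|n\rangle|e\rangle-is_{n+1}|n+1\rangle|g\rangle$. In the limit (9) this becomes

$$|2k\rangle|e\rangle\to-is_{2k+1}|2k+1\rangle|0\rangle,\qquad|2k+1\rangle|e\rangle\to ic_{2k+2}|2k+1\rangle|1\rangle.\tag{24}$$

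Equation (11) holds again, now with $\sigma_k=-s_{2k+1}c_{2k+2}$. For $x=m^2q$ odd we have $c_{x+1}=c_{q+1}$, so the choice $\eta_q=-c_{q+1}f(q)$ reproduces Eq. (12). The result (8) thus holds also when all the atoms are initially excited.

## VI. INTERACTION TIME FOR GENERAL GAUSSIAN FIELDS

We now allow cavity $A$ to be in any Gaussian state $\hat\rho$, pure or mixed, with arbitrary correlations with the other cavities. Atom $A$ starts in the ground state. We prove the following. *For every $\kappa>0$ there is an $\varepsilon_0>0$, independent of the field, such that*

$$\mathcal N_A\ge1-\varepsilon,\quad0<\varepsilon<\varepsilon_0\qquad\Longrightarrow\qquad g\tau>\varepsilon^{-\kappa}.\tag{25}$$

Since $\mathcal N_A\ge\mathcal N_{ABC}^3$ and $\mathcal N_A\ge2F-1$, the same growth is required for the tripartite negativity and for the GHZ fidelity.

Let $p_n=\langle n|\hat\rho|n\rangle$, $\bar n=\langle\hat n\rangle$ and $\alpha=\langle\hat a\rangle$. Let $u\ge v$ be the principal quadrature variances, in units of the vacuum variance, and let $\nu=\sqrt{uv}\ge1$. Then $\bar n-|\alpha|^2=(u+v-2)/4\le u/2$. The eigenvalues of $\hat\rho$ are $(1-\mu)\mu^j$, $j\ge0$, with $\mu=(\nu-1)/(\nu+1)$.

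### A. Constraints from a large negativity

Suppose that cavity $A$ is measured after the interaction. Let outcome $o$ have probability $w_o$ and leave atom $A$ with Bloch vector $\vec b_o$. The outcomes decompose $\hat\rho_a$ into conditional states. Convexity of the negativity and concavity of $\sqrt{1-|\vec b|^2}$ give

$$\mathcal N_A\le\sum_ow_o\sqrt{1-|\vec b_o|^2}.\tag{26}$$

We draw four consequences from this inequality.

*The atom decouples from its cavity.* Let $\hat\omega=\hat V_\vartheta\hat\rho\hat V_\vartheta^\dagger$, and let $\hat\omega_c$ be its cavity marginal. We have

$$\hat\omega-\hat\omega_c\otimes\frac{\mathbb 1}2=\frac12\sum_{P=X,Y,Z}\hat B_P\otimes P,\qquad\hat B_P=\mathrm{Tr}_{\rm atom}(P\hat\omega).$$

Measuring the sign of $\hat B_P$ gives $\|\hat B_P\|_1\le\sum_ow_o|\vec b_o|$. By Eq. (26) and Jensen's inequality, this is at most $\sqrt{1-\mathcal N_A^2}$. Therefore

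$$\delta\equiv\tfrac12\big\|\hat\omega-\hat\omega_c\otimes\mathbb 1/2\big\|_1\le\tfrac32\sqrt{1-\mathcal N_A^2}.\tag{27}$$

*The local field is highly mixed.* The trace norm of a difference of density operators is at least the $\ell^1$ distance between their ordered spectra [23]. The nonzero eigenvalues of $\hat\omega$ are those of $\hat\rho$, while the eigenvalues of $\hat\omega_c\otimes\mathbb 1/2$ come in equal pairs. Hence

$$2\delta\ge\sum_{j\ge0}(1-\mu)(\mu^{2j}-\mu^{2j+1})=\frac1\nu\ge\frac1u.\tag{28}$$

In particular $\mathcal N_A<1$ for every Gaussian field, so the supremum found in Sec. IV is not attained.

*The displacement is limited.* Let $|\Phi\rangle$ purify $\hat\rho$, and put $|\phi_n\rangle=\langle n|\Phi\rangle$. If the cavity is found with $n$ photons, the unnormalized atomic state has determinant $c_n^2s_{n+1}^2\Gamma_n$. Here $\Gamma_n$ is the Gram determinant of $\phi_n$ and $\phi_{n+1}$. For $\alpha\ne0$,

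$$\Gamma_n\le p_{n+1}\Big\|\phi_n-\frac{\sqrt{n+1}}{\alpha}\phi_{n+1}\Big\|^2=\frac{p_{n+1}}{|\alpha|^2}\,\big\|\langle n|(\hat a-\alpha)|\Phi\rangle\big\|^2.$$

Equation (26) and the Cauchy-Schwarz inequality give $\mathcal N_A\le2\sum_n\sqrt{\Gamma_n}\le2\sqrt{\bar n-|\alpha|^2}/|\alpha|$. It follows, also for $\alpha=0$, that

$$\bar n\le17(\bar n-|\alpha|^2)\le9u\qquad\text{if }\mathcal N_A\ge1/2.\tag{29}$$

*The Rabi angles are locked.* The projector $\hat Q=\mathbb 1-\hat V_\vartheta\hat V_\vartheta^\dagger$ has zero expectation in $\hat\omega$. Its expectation in $\hat\omega_c\otimes\mathbb 1/2$ is thus at most $\delta$. We have $\mathrm{Tr}_{\rm atom}\hat Q=\sum_n(s_n^2+c_{n+1}^2)|n\rangle\langle n|$ and $\langle n|\hat\omega_c|n\rangle=p_nc_n^2+p_{n+1}s_{n+1}^2$. Setting $s_{-1}=0$, we find

$$\sum_np_nh_n\le\delta,\qquad h_n=c_n^2s_n^2+\tfrac12\big(c_n^2c_{n+1}^2+s_n^2s_{n-1}^2\big).\tag{30}$$

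The functions $\cos^2$ and $\sin^2$ have Lipschitz constant 1, and $|\sqrt{n\pm1}-\sqrt n|\le1/\sqrt n$. So for $n\ge1$,

$$h_n=\tfrac12+\tfrac12c_n^2(c_{n+1}^2-c_n^2)+\tfrac12s_n^2(s_{n-1}^2-s_n^2)\ge\frac12-\frac{\vartheta}{2\sqrt n}.\tag{31}$$

### B. Exclusion of polynomial times

Two further estimates are proved in Appendix C. The first says that the photon distribution of a Gaussian state is spread out:

$$\sum_np_n^2\le C\,\frac{\ln u}{u}\qquad(u\ge2),\tag{32}$$

with $C$ an absolute constant. The second says that for every $B\ge1$ there are $\gamma,C_B>0$ such that, for all large $R$,

$$\Big|\sum_{0\le n\le R}e^{2\pi iz\sqrt n}\Big|\le C_BR^{1-\gamma}\qquad\text{whenever }R^{1/3}\le z\le R^B.\tag{33}$$

Suppose that Eq. (25) fails. Then there is a sequence of fields and times with $\varepsilon\to0$, $\mathcal N_A\ge1-\varepsilon$ and $\vartheta\le\varepsilon^{-\kappa}$. All the following statements refer to sufficiently late terms of this sequence.

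By Eqs. (27) and (28), $\delta\le3\sqrt\varepsilon$ and $u\ge1/(6\sqrt\varepsilon)\to\infty$. Put $R=36u$ and $y=2\vartheta/\pi$.

By Eqs. (30) and (31), the integers $0\le n\le4\vartheta^2$ carry probability at least $1-4\delta$. The Cauchy-Schwarz inequality and Eq. (32) then give $(1-4\delta)^2\le(4\vartheta^2+1)\,C\ln u/u$. Combining this with the assumed upper bound on $\vartheta$, we obtain

$$R^{1/3}\le y\le\varepsilon^{-\kappa}\le R^{2\kappa}.\tag{34}$$

Let $S$ be the set of integers $0\le n\le R$ with $c_n^2s_n^2\le4\delta$. By Markov's inequality and Eqs. (29) and (30), each of these two conditions fails with probability at most $1/4$. So $S$ has probability at least $1/2$, and Eq. (32) gives

$$|S|\ge\frac{1}{4\sum_np_n^2}\ge C'\frac R{\ln R}\tag{35}$$

for an absolute constant $C'>0$.

For $n\in S$ we have $|\sin(\pi y\sqrt n)|\le4\sqrt\delta$, so $y\sqrt n$ lies within $2\sqrt\delta$ of an integer. Let $H=\lceil\ln^2R\rceil$. Equation (34) gives $H=O(\ln^2\varepsilon)$, and hence $2\sqrt\delta\le1/(2H)$. The Fejér kernel

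$$\mathcal F_H(\varphi)=\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)e^{ij\varphi}=\frac{\sin^2(H\varphi/2)}{H\sin^2(\varphi/2)}\tag{36}$$

is nonnegative, and it is at least $4H/\pi^2$ for $|\varphi|\le\pi/H$. We sum it over $\varphi=2\pi y\sqrt n$, $0\le n\le R$, and apply Eq. (33) with $z=jy$ and $B=2\kappa+1$. This gives

$$\frac{4H}{\pi^2}|S|\le R+1+2HC_BR^{1-\gamma}.\tag{37}$$

Thus $|S|=O(R/\ln^2R)$, which contradicts Eq. (35). This proves Eq. (25).

The obstruction comes from the $\sqrt n$ dependence of the Rabi frequencies. With the intensity-dependent coupling used in Ref. [7], $\sqrt n$ is replaced by $n$ in Eq. (1). Then $g\tau=\pi/2$ gives Eq. (10) exactly, with $\sigma_k\equiv1$, and Eq. (15) yields $F\ge1-\pi N(N-1)/\cosh r$.

## VII. CONCLUSIONS

We have determined the largest entanglement that separated atoms can receive from Gaussian light in a single resonant JC interaction. It is the maximal value, approached but never attained, and one squeezer suffices to approach a GHZ state of any number of atoms. The ceiling (4) for the Gaussian state of Ref. [10] is a consequence of its symmetry. The optimal regime involves strong fields, which are far from the qubit-like states that perform best at short times.

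These results concern the ideal unitary model. By Eq. (25), no choice of Gaussian field makes nearly complete transfer fast. Decay will therefore set the practical limit unless the coupling is modified. We have not obtained an upper bound on the first time at which a given fidelity is reached, and we do not claim that the exponent in Eq. (8) is optimal. It also remains open whether a pure W state can be approached with some other Gaussian field.

## APPENDIX A: PHOTON STATISTICS OF THE SPLIT SQUEEZED VACUUM

From Eq. (7),

$$\mathbb E\frac1{M+1}=\int_0^1G(z)\,dz=\frac{\arcsin\lambda}{\lambda\cosh r}\le\frac\pi{2\cosh r}.\tag{A1}$$

*Derivation of Eq. (14).* Let $\mathbf e_j$ be the unit vectors, set $\psi=0$ at negative arguments, and define $A_\pm=\sum_{\mathbf n}\psi(\mathbf n)\psi(\mathbf n+\mathbf e_1\pm\mathbf e_2)$. Each pair $\{\mathbf n,\mathbf n'\}$ has the form $\{\mathbf n,\mathbf n+\mathbf e_1\pm\mathbf e_2\}$ with $n_1$ even. Therefore

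$$1-\sum_{\mathbf n}\psi(\mathbf n)\psi(\mathbf n')=\sum_{\rm pairs}\big[\psi(\mathbf n)-\psi(\mathbf n')\big]^2\le2(1-A_+)+2(1-A_-).\tag{A2}$$

For a multinomial distribution with $M$ trials put $J_M=\mathbb E\big[(n_1+1)^{-1/2}(n_2+1)^{-1/2}\big]$. The arithmetic-geometric mean inequality and Jensen's inequality give $J_M\ge N/(M+N)$.

By Eq. (6), the ratio $\psi(\mathbf n+\mathbf e_1+\mathbf e_2)/\psi(\mathbf n)$ equals $\lambda(M+1)/[N\sqrt{(n_1+1)(n_2+1)}]$. Hence

$$A_+=\lambda\,\mathbb E\Big[\frac{M+1}NJ_M\Big]\ge\lambda\,\mathbb E\frac{M+1}{M+N}.$$

Next, $A_-=\sum_{\mathbf n}\psi(\mathbf n+\mathbf e_1)\psi(\mathbf n+\mathbf e_2)$. The multinomial weight of $\mathbf n+\mathbf e_j$ with $M$ trials is $M/[N(n_j+1)]$ times that of $\mathbf n$ with $M-1$ trials. Hence, with the term $M=0$ equal to zero,

$$A_-=\mathbb E\Big[\frac MNJ_{M-1}\Big]\ge\mathbb E\frac{M}{M+N-1}.$$

Using Eq. (A1) and $1-\lambda\le1/\cosh r$, we bound the right-hand side of Eq. (A2) by $[2+2\pi(N-1)]/\cosh r$. This gives Eq. (14).

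*Derivation of Eq. (17).* The generating function of $n_1$ is

$$G\Big(1-\frac{1-z}N\Big)\propto\frac1{\sqrt{(1-y_+z)(1-y_-z)}}=\frac1\pi\int_0^\pi\frac{d\varphi}{1-z\,y(\varphi)},\tag{A3}$$

where $y_\pm=\pm\lambda/[N\mp(N-1)\lambda]\in(-1,1)$ and $y(\varphi)=y_+\cos^2(\varphi/2)+y_-\sin^2(\varphi/2)$. Thus $\mathbb P(k_1=k)\propto\int_0^\pi y^{2k}(1+y)\,d\varphi$, which is nonincreasing in $k$.

An odd square $m^2$ divides $2k+1$ exactly when $k=jm^2+(m^2-1)/2$ for some $j\ge0$. Each such $k$ is the last element, and so a least probable one, of a block of $(m^2+1)/2$ consecutive integers. These blocks are disjoint, so $\mathbb P(m^2\text{ divides }x_1)\le2/(m^2+1)$. The sum over odd $m>K$ is at most $\int_K^\infty dm/m^2=1/K$.

*Derivation of Eq. (18).* Put $w=|x_1-x_2|/(x_1+x_2)$. If $w\le1/2$, then $|x_1^{it}-x_2^{it}|\le t|\ln(x_1/x_2)|\le4tw$. If $w>1/2$, the bound $4tw$ holds trivially because $t\ge1$.

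Let $L=n_1+n_2$. We have $x_1+x_2\ge(L+2)/2$ and $|x_1-x_2|\le|n_1-n_2|+1$. Given $L$, the variable $n_1$ is binomial with parameter $1/2$, so $(n_1-n_2)^2$ has mean $L$. Hence

$$\mathbb E[w\,|\,L]\le\frac{2(\sqrt L+1)}{L+2}\le\frac{2\sqrt2}{\sqrt{L+1}}.$$

Given $M$, the variable $L$ is binomial with parameter $2/N$, so $1/(L+1)$ has mean at most $N/[2(M+1)]$. Jensen's inequality and Eq. (A1) give $\mathbb E\,w\le\sqrt{2\pi N/\cosh r}$.

## APPENDIX B: APPROXIMATION OF THE CHARACTER $\chi$

We derive Eq. (16) by the Bohr-Jessen method [24]. Let $p$ run over the $d\le K$ odd primes up to $K$, and let $H=\lceil4K^3\ln^2K\rceil$. Define

$$\varphi_p=2t\ln p-\arg\chi(p),\qquad U(t)=\prod_p\mathcal F_H(\varphi_p)\ge0,\qquad D(t)=\sum_p|1-e^{i\varphi_p}|^2.$$

Both $U$ and $UD$ are finite sums of exponentials in $t$. By unique factorization, their constant terms are $1$ and $2d/H$. The moduli of their coefficients sum to at most $H^d$ and $4dH^d$, respectively.

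Every nonzero frequency has the form $2\ln(a/b)$, with distinct positive integers $a,b\le(\prod_pp)^H\le4^{KH}$. Its modulus is therefore at least $2\cdot4^{-KH}$.

Average over $1\le t\le1+\Theta$, with $\Theta=4H^{d+1}4^{KH}$. Each nonconstant exponential has an average of modulus at most $1/(4H^{d+1})$. So the average of $U$ is at least $3/4$, and that of $UD$ is at most $3d/H$. Hence $D(t)\le4d/H$ for some $t$ in this interval.

For this $t$ we have $|p^{2it}-\chi(p)|\le1/(K\ln K)$ for every $p$. An odd $m\le K$ has at most $\ln K$ prime factors, counted with multiplicity, so multiplicativity gives $|m^{2it}-\chi(m)|\le1/K$. Finally, $\ln(1+\Theta)=O(K^4\ln^2K)=O(K^5)$.

## APPENDIX C: ESTIMATES FOR GENERAL GAUSSIAN FIELDS

*Derivation of Eq. (32).* Let $\xi_1,\xi_2$ be the principal quadratures, with variances $u/2$ and $v/2$. For $|\varphi|<\pi$, the Weyl symbol of $e^{i\varphi\hat n}$ is $2(1+e^{i\varphi})^{-1}\exp[i\tan(\varphi/2)(\xi_1^2+\xi_2^2)]$.

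A normal variable $\xi$ with variance $u/2$ and any mean satisfies $|\mathbb E\,e^{ib\xi^2}|\le(1+b^2u^2)^{-1/4}$ for real $b$. Integrating the symbol against the Wigner function and using $v\ge1/u$, we find

$$|\langle e^{i\varphi\hat n}\rangle|^2\le\prod_{w=u,v}\Big(\cos^2\frac\varphi2+w^2\sin^2\frac\varphi2\Big)^{-1/2}\le\Big[1+\frac{(u-u^{-1})^2}4\sin^2\varphi\Big]^{-1/2}.\tag{C1}$$

By Parseval's identity, $\sum_np_n^2$ is the average of the left-hand side over $\varphi$. The average of the right-hand side is $O(\ln u/u)$.

*Derivation of Eq. (33).* We use van der Corput's estimate [25]. Let $\ell\ge2$, and let $\phi$ be a real smooth function with $\Lambda\le|\phi^{(\ell)}|\le A\Lambda$ on an interval of length $E\ge1$. Then the sum over the integers of that interval satisfies

$$\Big|\sum_ne^{2\pi i\phi(n)}\Big|\le C_{\ell,A}\Big[E\,\Lambda^{1/(2^\ell-2)}+E^{1-2^{2-\ell}}\Lambda^{-1/(2^\ell-2)}\Big].\tag{C2}$$

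Split the sum in Eq. (33) into intervals $(E,2E]$ with $E=R/2,R/4,\dots$ and $E\ge\sqrt R$. This leaves at most $2\sqrt R+1$ terms, which we bound trivially. On $(E,2E]$, the $\ell$th derivative of $\phi(n)=z\sqrt n$ has modulus comparable to $\Lambda_\ell=zE^{1/2-\ell}$, with constants depending only on $\ell$.

Choose the least $\ell\ge2$ with $\Lambda_\ell\le E^{-1/4}$. Since $z\le E^{2B}$, this $\ell$ is bounded in terms of $B$. Moreover $\Lambda_\ell\ge E^{-5/4}$. For $\ell>2$ this follows from minimality, and for $\ell=2$ it follows from $z\ge E^{1/3}$.

Using $2^{\ell-1}\le2^\ell-2\le2^\ell$, both terms in Eq. (C2) are then $O(E^{1-2^{-\ell-2}})$. Summing over the intervals gives Eq. (33).

---

[1] W. Son, M. S. Kim, J. Lee, and D. Ahn, J. Mod. Opt. **49**, 1739 (2002).

[2] F. Casagrande, A. Lulli, and M. G. A. Paris, Phys. Rev. A **75**, 032336 (2007).

[3] A. Serafini, M. Paternostro, M. S. Kim, and S. Bose, Phys. Rev. A **73**, 022312 (2006).

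[4] B. Kraus and J. I. Cirac, Phys. Rev. Lett. **92**, 013602 (2004); M. Paternostro, W. Son, and M. S. Kim, Phys. Rev. Lett. **92**, 197901 (2004).

[5] G. Adesso, S. Campbell, F. Illuminati, and M. Paternostro, Phys. Rev. Lett. **104**, 240501 (2010).

[6] J. Agustí, X. H. H. Zhang, Y. Minoguchi, and P. Rabl, Phys. Rev. Lett. **131**, 250801 (2023).

[7] L. Mišta, Jr., R. Filip, and J. Fiurášek, Phys. Rev. A **65**, 062315 (2002).

[8] X.-Y. Chen, arXiv:quant-ph/0511001.

[9] P.-T. Fong, R. Tullu, and H.-K. Lau, arXiv:2603.12682.

[10] F. Casagrande, A. Lulli, and M. G. A. Paris, Phys. Rev. A **79**, 022307 (2009); arXiv:0811.0497.

[11] M. Bina, F. Casagrande, M. G. Genoni, A. Lulli, and M. G. A. Paris, EPL **90**, 30010 (2010).

[12] Z.-B. Chen, J.-W. Pan, G. Hou, and Y.-D. Zhang, Phys. Rev. Lett. **88**, 040406 (2002); Z.-B. Chen and Y.-D. Zhang, Phys. Rev. A **65**, 044102 (2002).

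[13] B. Xu, T. Tufarelli, and G. Adesso, Phys. Rev. A **95**, 012124 (2017).

[14] P. van Loock and S. L. Braunstein, Phys. Rev. Lett. **84**, 3482 (2000).

[15] H. Azuma and M. Ban, arXiv:1205.4308; H. Azuma, arXiv:2408.11273.

[16] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[17] C. Sabín and G. García-Alcaine, Eur. Phys. J. D **48**, 435 (2008).

[18] A. Acín, D. Bruß, M. Lewenstein, and A. Sanpera, Phys. Rev. Lett. **87**, 040401 (2001).

[19] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[20] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, New York, 1974), Chap. 1, Sec. 9.

[21] A. Granville and K. Soundararajan, J. Amer. Math. Soc. **20**, 357 (2007).

[22] M. X. Goemans and D. P. Williamson, J. ACM **42**, 1115 (1995).

[23] L. Mirsky, Quart. J. Math. **11**, 50 (1960); B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 1.

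[24] H. Bohr and B. Jessen, J. London Math. Soc. **7**, 274 (1932).

[25] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Theorems 5.9, 5.11 and 5.13.
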